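# The exact range of Livšic regularity for Gibbs–Markov maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gouëzel proved that, over a Gibbs–Markov map, measurable solutions of $f=u-u\circ T$ are bounded and piecewise Lipschitz if the Lipschitz constants of $f$ on the branches are integrable. We replace integrability by a recurrence condition, which holds when these constants have a logarithmic moment and in some cases when they do not. For the usual symbolic metric, and for full-branch interval maps with bounded distortion, we prove that the condition is also necessary. For the Gauss map, Lipschitz constants $O(e^{\tau n})$ on the $n$-th branch force regularity if and only if $\tau\le\pi^2/6$. We also treat noncommutative groups, without a bunching hypothesis.

## 1. Introduction

### 1.1 Setting and previous results

Let $(X,d)$ be a bounded metric space with a Borel probability measure $m$, and let $T:X\to X$ preserve $m$. As in [G1], $T$ is *Gibbs–Markov* if there is a countable partition $\alpha$ into sets of positive measure such that, modulo null sets:

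1. $T$ maps each $a\in\alpha$ isomorphically onto a union $Ta$ of elements of $\alpha$.
2. There is a finite $\beta\subset\alpha$ such that every $a\in\alpha$ satisfies $a\subset Tb$ and $b'\subset Ta$ for some $b,b'\in\beta$.
3. For some $\lambda>1$, $d(Tx,Ty)\ge\lambda d(x,y)$ whenever $x,y\in a\in\alpha$.
4. The inverse Jacobian $g$ satisfies $|1-g(x)/g(y)|\le \mathrm{const}\cdot d(Tx,Ty)$ whenever $x,y\in a\in\alpha$.

Such a map splits into finitely many transitive ones [G1, §2], so **we assume that $T$ is transitive**. Let $\alpha_*$ be the partition generated by the sets $Ta$.

Let $(G,\rho)$ be a metric group. Measurable maps into $G$ are understood to have separable range. For $f:X\to G$, let $Df(Z)$ be the best Lipschitz constant of $f$ on a full-measure subset of $Z$. We study measurable solutions $u$ of
$$u=f\cdot(u\circ T)\quad\text{a.e.},\tag{1}$$
which reads $f=u-u\circ T$ in additive notation. Call $u$ *regular* if it is essentially bounded and $\sup_{a_*\in\alpha_*}Du(a_*)<\infty$.

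Aaronson and Denker [AD] treated uniformly Lipschitz $f$. Gouëzel [G1, Theorem 1.1] proved that $u$ is regular if $G$ is locally compact abelian with an invariant metric and
$$\sum_a m(a)Df(a)<\infty.$$
In [G2] he worked with the weaker condition $\sum m(a)Df(a)^\eta<\infty$ for some $\eta\in(0,1]$. This also gives regularity, by applying [G1] to the metrics $d^\eta$ and $\rho^\eta$.

Bruin, Holland and Nicol [BHN] treated Lie groups under a partial hyperbolicity (bunching) hypothesis. They also allowed logarithmic singularities and poles, by a Borel–Cantelli argument along backward orbits, with a loss in the Hölder exponent. Bunching was removed for Hölder linear cocycles over compact hyperbolic systems by Butler [Bu] and by Zou and Cao [ZC].

More recently, Morris [M] proved an abstract regularity theorem for real $f$, assuming that $f$ is a bounded multiplier of a space on which the transfer operator acts. Jenkinson and Zhao [JZ] showed that the Dini condition is sharp in the periodic-orbit Livšic theorem on compact basic sets. That result concerns the modulus of continuity rather than the growth of $Df(a)$.

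To my knowledge, no necessary condition on the growth of $Df(a)$ was known. We give a necessary and sufficient one.

### 1.2 The criterion

A *word* is a nonempty sequence $w=w_0\dots w_{n-1}$ in $\alpha$ with $w_{i+1}\subset Tw_i$. Write $|w|=n$ and $[w]=\bigcap_iT^{-i}w_i$, and let $v_w:Tw_{n-1}\to[w]$ be the inverse branch of $T^n$. For $x\in X$, let $x_i\in\alpha$ be the element containing $T^ix$.

A *gauge* is a positive function $r$ on words such that, for some $K\ge1$,
$$d(v_wx,v_wy)\le r(w)d(x,y),\qquad r(w)\le\lambda^{-|w|},\qquad K^{-1}r(w)r(w')\le r(ww')\le r(w)r(w').$$
The *standard gauge* $r(w)=\lambda^{-|w|}$ is always available.

A gauge is *exact* if, for $K$ large enough, there is a $K$-Lipschitz function $\phi:X\to[0,1]$, not a.e. zero, such that every function
$$\phi_w=1_{[w]}\cdot\phi\circ T^{|w|}$$
is $K/r(w)$-Lipschitz on $X$. The two usual classes of examples have exact gauges.

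**(E1) Symbolic metric.** Let $d(x,y)=\lambda^{-\min\{i:\,x_i\ne y_i\}}$. The standard gauge is exact, with $\phi=1$.

**(E2) Full-branch interval maps.** Let $X=[0,1]$ and $d=|x-y|^\gamma$ with $0<\gamma\le1$. Suppose that $\alpha$ consists of intervals and that the $v_a$ are $C^1$ diffeomorphisms of $[0,1]$ onto their closures. Suppose also that $|v_a'|^\gamma\le\lambda^{-1}$ and $\sup|v_w'|\le K\inf|v_w'|$ for all $w$. Then $r(w)=\sup|v_w'|^\gamma$ is an exact gauge, with $\phi(x)=x(1-x)$. Indeed, $\phi_w$ vanishes at the endpoints of $[w]$, so
$$|\phi_w(x)-\phi_w(y)|\le\min\bigl(1,\,K|x-y|/\sup|v_w'|\bigr)\le K|x-y|^\gamma/r(w).$$

Fix a gauge and a function $\Phi:\alpha\to[1,\infty)$, also viewed as a function on $X$. For a word of length $n$, put
$$\xi_i(w)=\Phi(w_i)\,r(w_i\dots w_{n-1}),\qquad \mathcal G_C=\{w:\ \xi_i(w)\le C\text{ for all }i\}.$$

**Definition.** $\Phi$ is *recurrent* if $\sum_{w\in\mathcal G_C}m[w]=\infty$ for some $C$.

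The series then diverges for all larger $C$. Multiplying $\Phi$ by a constant does not affect recurrence.

**Theorem 1.**

(a) *Suppose that $\Phi$ is recurrent. Let $G$ be any group with a bi-invariant metric, and let $Df(a)\le\Phi(a)$ for all $a$. Then every measurable solution of (1) is regular, and*
$$\sup_{a_*\in\alpha_*}Du(a_*)\le\frac{\max_{b\in\beta}Df(b)}{\lambda-1}.$$

(b) *Suppose that the gauge is exact and $\Phi$ is not recurrent. Then there are $f,u:X\to\mathbb R$ with $f=u-u\circ T$ a.e. and $Df(a)\le\Phi(a)$ for all $a$, such that $u$ has an exponential moment but is essentially unbounded on every cylinder. In case (E1), $f$ can be taken equal to a positive constant on any prescribed finite union of elements of $\alpha$.*

Thus, for an exact gauge, **regularity holds for all $f$ with $Df\le\Phi$ if and only if $\Phi$ is recurrent.** In (b) no solution is regular, since by ergodicity solutions differ by constants. The last assertion of (b) shows that beyond the threshold a measurable coboundary can have nonzero periodic sums.

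Recurrence can be read off from the tail $q(t)=m(\log\Phi>t)$. Put $L_n(x)=-\log r(x_0\dots x_{n-1})$.

**Theorem 2.** *If $\int\log\Phi\,dm<\infty$, then $\Phi$ is recurrent. Next, let $T$ be mixing and assume one of the following:*

(A) *the gauge is standard, $\chi=\log\lambda$, and $\int_0^\infty q^2<\infty$;*

(B) *$q(t)=O(1/t)$, and for some $\chi>0$ we have $\|L_n-n\chi\|_{L^p}=O(\sqrt n)$ for every $p<\infty$.*

*Then $\Phi$ is recurrent if and only if*
$$\int_0^\infty\exp\Bigl(-\frac1\chi\int_0^tq(s)\,ds\Bigr)dt=\infty.\tag{2}$$

In particular, Gouëzel's conclusion holds for every Gibbs–Markov map under the condition $\sum m(a)\log^+Df(a)<\infty$. This is still not the boundary: in the setting of (A) or (B), a tail $q(t)=c/t+O(t^{-2})$ is recurrent exactly when $c\le\chi$.

**Corollary 3.** *Let $Tx=1/x\bmod1$ with the Gauss measure, let $0<\gamma\le1$, and let $\tau>0$. Consider the real functions $f$ whose $\gamma$-Hölder constant on $(\frac1{n+1},\frac1n)$ is at most $\mathrm{const}\cdot e^{\tau n}$ for all $n$.*

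- *If $\tau\le\gamma\pi^2/6$, every measurable solution of $f=u-u\circ T$ has a $\gamma$-Hölder version on $[0,1]$.*
- *If $\tau>\gamma\pi^2/6$, some such $f$ has a solution that is essentially unbounded on every interval.*

Finally, let $G$ be a connected Lie group with a left-invariant Riemannian metric, and put $\kappa(h)=\max(\|\mathrm{Ad}\,h\|,\|\mathrm{Ad}\,h^{-1}\|)$.

**Theorem 4.** *Every measurable solution of (1) is regular in each of the following cases:*

(i) *$\sum m(a)\log^+Df(a)<\infty$ and $\int\log\kappa(f)\,dm<\infty$;*

(ii) *$G$ is nilpotent and $Df\le\Phi$ for a recurrent $\Phi$.*

No bunching is assumed. We do not claim that the hypotheses of (i) are optimal.

**Sources of ideas.** Pulling back to a point of approximate continuity, at times supplied by a Borel–Cantelli lemma, is the strategy of [G1]. The backward-orbit argument in §7 is in the spirit of [BHN].

For a Bernoulli measure and the standard gauge, our condition reads $\sum_n\prod_{k\le n}m(\Phi\le C\lambda^k)=\infty$. This is the Kesten–Kellerer recurrence criterion for random exchange processes, which Zerner [Z] extended to autoregressive processes. Lemma 5 is a version, for dependent sequences, of his comparison of maxima and sums, with a different proof. The counterexample counts uncovered points in a random covering of the type studied by Shepp [S].

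## 2. Standard facts

After discarding the grand orbit of a null set, we may assume that all the almost everywhere hypotheses hold everywhere. Cylinders of length $n$ have diameter at most $\lambda^{-n}\operatorname{diam}X$, so cylinders generate the Borel $\sigma$-algebra.

The map $T$ is ergodic and has bounded distortion ([A, Chapter 4]; see [G1, §2]). That is, there is $B\ge1$ such that, for $|w|=n$ and measurable $Z$,
$$B^{-1}m[w]\,m(Z\cap Tw_{n-1})\le m([w]\cap T^{-n}Z)\le B\,m[w]\,m(Z).\tag{3}$$
In particular, cylinders have positive measure, and $m[ww']$ lies within a factor $B$ of $m[w]m[w']$ whenever $ww'$ is a word.

By transitivity and property 2, there is a finite set $\Omega$ of *connecting words* such that, for all $a,b\in\alpha$, $a\omega b$ is a word for some $\omega\in\Omega$.

If $T$ is mixing, its transfer operator $P$ has a spectral gap on the bounded functions that are uniformly Lipschitz on the elements of $\alpha$ [AD, Theorem 1.6]. Since $P1_a$ has norm $O(m(a))$ in that space, there is $\theta\in(0,1)$ such that, after increasing $B$,
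$$|m(H\cap T^{-i}Z)-m(H)m(Z)|\le B\theta^i m(H)m(Z)\tag{4}$$
for all $i\ge1$, all unions $H$ of elements of $\alpha$, and all measurable $Z$. Mixing is used only in §6.

## 3. From maxima to sums

Recurrence controls $\max_i\xi_i(w)$, whereas the regularity proof needs control of $S(w)=\sum_i\xi_i(w)$.

**Lemma 5.** *If $\Phi$ is recurrent, then $\sum_{w:\,S(w)\le C'}m[w]=\infty$ for some $C'$.*

*Proof.* Choose $C$ such that $\mathcal G=\mathcal G_C$ satisfies $\sum_{w\in\mathcal G}m[w]=\infty$. Call a letter $a$ *tame* if $\Phi(a)\le C$. Increase $C$ so that all letters occurring in $\Omega$ are tame and $Bm(\Phi>C)\le1-\lambda^{-1/4}$. By (3) and induction on $\ell$, every word $p$ satisfies
$$\sum_t m[pt]\ge\lambda^{-\ell/4}m[p],\tag{5}$$
where $t$ ranges over the continuations of $p$ by $\ell$ tame letters.

Fix $z\in[\lambda^{-1/4},1)$ and put $\nu(w)=z^{|w|}m[w]$. Then $\nu(\mathcal G)<\infty$. The constants below do not depend on $z$.

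For $j\ge1$, call position $i$ of $w$ *$j$-heavy* if $\xi_i(w)>C\lambda^{-j}$, and let $h_j(w)$ be the number of such positions. We claim that
$$\sum_{w\in\mathcal G}h_j(w)\nu(w)\le(j+A\lambda^{j/2})\,\nu(\mathcal G),\tag{6}$$
with $A$ independent of $j$.

Let $\mathcal P$ be the set of pairs of words $(p,s)$ with $ps\in\mathcal G$, $|s|\ge j$ and $\xi_0(s)>C\lambda^{-j}$. Apart from the first position and the last $j-1$ positions, each $j$-heavy position of a word in $\mathcal G$ gives such a pair. It therefore suffices to bound $\sum_{\mathcal P}\nu(ps)$ by $A\lambda^{j/2}\nu(\mathcal G)$.

Put $\ell=j+\lceil\log_\lambda K\rceil$. Given $(p,s)\in\mathcal P$ and a continuation $t$ as in (5), choose $\omega\in\Omega$ such that
$$w'=p\,t\,\omega\,s$$
is a word. We examine the three kinds of position in $w'$.

- For each suffix $p'$ of $p$,
$$r(p't\omega s)\le\lambda^{-\ell}r(p')r(s)\le\lambda^{-j}r(p's).$$
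Since $ps\in\mathcal G$, no position of $w'$ inside $p$ is $j$-heavy.
- The letters of $t\omega$ are tame and $|s|\ge j$, so no position inside $t\omega$ is $j$-heavy.
- Inside $s$, the values of $\xi$ are the same as in $ps$.

Thus $w'\in\mathcal G$, and $s$ starts at the leftmost $j$-heavy position of $w'$. So $w'$ determines $s$, and $w'$ together with $\omega$ determines $p$ and $t$. The map $(p,s,t)\mapsto w'$ is therefore at most $|\Omega|$-to-one.

By (3), $m[w']\ge B^{-2}m[pt]m[\omega]m[s]$ and $m[p]m[s]\ge B^{-1}m[ps]$. Using (5), the bound $z\ge\lambda^{-1/4}$ and the finiteness of $\Omega$, we obtain
$$\sum_t\nu(w')\ge c\,\lambda^{-j/2}\nu(ps)$$
with $c>0$ independent of $j,p,s$. Summing over $\mathcal P$ proves (6) with $A=|\Omega|/c$.

For $w\in\mathcal G$, each $\xi_i(w)$ lies in some interval $(C\lambda^{-j},C\lambda^{1-j}]$ with $j\geq1$. Hence $S(w)\le C\sum_{j\ge1}\lambda^{1-j}h_j(w)$, and (6) gives
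$$\sum_{w\in\mathcal G}S(w)\nu(w)\le A'\nu(\mathcal G)$$
for a constant $A'$. By Markov's inequality,
$$\sum_{S(w)\le2A'}m[w]\ \ge\ \nu\{w\in\mathcal G:S(w)\le2A'\}\ \ge\ \tfrac12\nu(\mathcal G).$$
The right side tends to infinity as $z\uparrow1$. ∎

**Lemma 6.** *If $\Phi$ is recurrent, there are $C'$ and a positive-measure set of points $x$ such that $S(x_0\dots x_{n-1})\le C'$ for infinitely many $n$.*

*Proof.* Take $C'$ from Lemma 5 and put $F_n=\{x:S(x_0\dots x_{n-1})\le C'\}$. Then $\sigma_N=\sum_{n\le N}m(F_n)\to\infty$.

Passing to a suffix does not increase $S$, so $F_{n+k}\subset T^{-n}F_k$. By (3), $m(F_n\cap F_{n+k})\le Bm(F_n)m(F_k)$. The Kochen–Stone lemma [KS] now gives
$$m(\limsup F_n)\ge\limsup_N\frac{\sigma_N^2}{\sum_{n,k\le N}m(F_n\cap F_k)}\ge\lim_N\frac{\sigma_N^2}{\sigma_N+2B\sigma_N^2}=\frac1{2B}.\qquad∎$$

## 4. Regularity: proof of Theorem 1(a)

We treat both classes of groups together, setting $\kappa\equiv1$ when the metric is bi-invariant. Write $|h|=\rho(e,h)$. In both cases
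$$|h^{-1}h'h|\le\kappa(h)|h'|.$$
For a Lie group this holds because the differential of the automorphism $h'\mapsto h^{-1}h'h$ has norm $\|\mathrm{Ad}\,h^{-1}\|$ at every point.

Let $u$ solve (1), with $Df(a)<\infty$ for all $a$. For $x,y\in a$,
$$u(x)^{-1}u(y)=\bigl[u(Tx)^{-1}\,f(x)^{-1}f(y)\,u(Tx)\bigr]\cdot u(Tx)^{-1}u(Ty).$$
Consequently
$$\rho(u(Tx),u(Ty))\le\rho(u(x),u(y))+\kappa(u(Tx))\,Df(a)\,d(x,y).\tag{7}$$

**Lemma 7.**

(i) *Almost every $x$ has the following property. For every infinite $I\subset\mathbb N$ there are $b\in\beta$ and $n_k\to\infty$ in $I$ such that $b\subset Tx_{n_k-1}$ for all $k$, and*
$$u(v_{x_0\dots x_{n_k-1}}y)\to u(x)\quad\text{for a.e. }y\in b.$$

(ii) *If $u$ is essentially bounded on one element of $\alpha$, it is essentially bounded on $X$.*

*Proof.* (i) Apply martingale convergence to $\min(1,\rho(u,h))$, for $h$ in a countable dense subset of the range of $u$. It follows that, for a.e. $x$, the average of $\min(1,\rho(u,u(x)))$ over $[x_0\dots x_{n-1}]$ tends to $0$.

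Since $\beta$ is finite, some $b\in\beta$ lies in $Tx_{n-1}$ for infinitely many $n\in I$. Along these $n$, the lower bound in (3) shows that $u\circ v_{x_0\dots x_{n-1}}\to u(x)$ in measure on $b$. A subsequence converges almost everywhere.

(ii) The function $f$ is bounded on each $a$, and $|u(Tx)|\le|f(x)|+|u(x)|$. So boundedness of $u$ passes from $a$ to $Ta$, and by transitivity to every element of $\alpha$. The finitely many sets $Tb$, $b\in\beta$, cover $X$. ∎

Theorem 1(a) is the case $\kappa_0=1$ of the following proposition.

**Proposition 8.** *Suppose that $Df\le\Phi$ with $\Phi$ recurrent, and that $\kappa(u)\le\kappa_0$ a.e. Then $u$ is regular, and*
$$\sup_{a_*}Du(a_*)\le\frac{\kappa_0F}{\lambda-1},\qquad\text{where }F=\max_{b\in\beta}Df(b).$$

*Proof.* Iterating (7) gives, for every word $w$ and all $y,y'$ in the domain of $v_w$,
$$\rho(u(y),u(y'))\le\rho(u(v_wy),u(v_wy'))+\kappa_0S(w)\,d(y,y').$$
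Choose $x$ satisfying both Lemma 6 and Lemma 7(i), and apply the latter to $I=\{n:S(x_0\dots x_{n-1})\le C'\}$. Along the resulting words, the first term on the right tends to $0$ for $y,y'$ in a full-measure subset of $b$. Hence $Du(b)\le\kappa_0C'$. By Lemma 7(ii), $u$ is essentially bounded.

Inequality (7) also gives
$$Du(Ta)\le\lambda^{-1}\bigl(Du(a)+\kappa_0Df(a)\bigr).$$
By transitivity, $Du(a)<\infty$ for all $a$, so $D=\max_{b\in\beta}Du(b)$ is finite. Every element of $\alpha$ lies in some $a_*$, and every $a_*$ lies in $Tb$ for some $b\in\beta$. Therefore
$$D\le\sup_{a_*}Du(a_*)\le\lambda^{-1}(D+\kappa_0F).$$
This gives $D\le\kappa_0F/(\lambda-1)$, and then the same bound for the supremum. ∎

## 5. Counterexamples: proof of Theorem 1(b)

Since $\phi$ is Lipschitz and not a.e. zero, we have $\phi\ge\delta>0$ on some cylinder. Appending a connecting word, we get a word $\pi$ such that $\pi\pi$ is a word and $\phi\ge\delta$ on $[\pi]$. Choose $C$ with $\Phi\le C$ on the letters of $\pi$ and on the prescribed finite set of letters.

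Let $\mathcal G^*$ be $\mathcal G_C$ together with the empty word, for which we set $[\emptyset]=X$ and $\phi_\emptyset=\phi$. Define
$$u=\sum_{w\in\mathcal G^*}\phi_w.$$

**Integrability.** Let $E_n$ be the union of the cylinders $[w]$ with $w\in\mathcal G^*$ and $|w|=n$. Then $0\le u\le\sum_{n\ge0}1_{E_n}$. Since $\Phi$ is not recurrent, $\sigma=\sum_n m(E_n)$ is finite.

The set $\mathcal G^*$ is closed under taking suffixes, so $E_{n+k}\subset T^{-n}E_k$. For $0=n_0\le n_1\le\dots\le n_k$, (3) therefore gives
$$m(E_{n_1}\cap\dots\cap E_{n_k})\le B^k\prod_{i=1}^km(E_{n_i-n_{i-1}}).$$
Hence $\int u^k\,dm\le k!\,(B\sigma)^k$. So $u$ is finite a.e. and has an exponential moment.

**The coboundary.** We have $\phi_w\circ T=\sum_a\phi_{aw}$, summed over the $a$ for which $aw$ is a word. Also, $aw\in\mathcal G_C$ if and only if $w\in\mathcal G^*$ and $\Phi(a)r(aw)\le C$. Thus $u-u\circ T$ equals almost everywhere the function
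$$f=\phi-\sum_{w'\in\mathcal B}\phi_{w'},\qquad\mathcal B=\{aw:\ w\in\mathcal G^*,\ \Phi(a)r(aw)>C\}.$$

Fix $x\in a$. The words $w'\in\mathcal B$ with $x\in[w']$ are prefixes of the itinerary of $x$, and they satisfy $1/r(w')<\Phi(a)/C$. Along successive prefixes, $1/r$ grows by a factor of at least $\lambda$. So there are finitely many such words, and
$$\sum_{w'\in\mathcal B:\ x\in[w']}\frac1{r(w')}\le\frac\lambda{\lambda-1}\,\frac{\Phi(a)}C.$$
For $x,y\in a$, only words whose cylinder contains $x$ or $y$ contribute to $f(x)-f(y)$. Exactness gives
$$Df(a)\le K+\frac{2K\lambda}{\lambda-1}\,\frac{\Phi(a)}C.$$
Since $\Phi\ge1$, we get $Df\le\Phi$ after multiplying $u$ and $f$ by a small positive constant.

If $\Phi(a)\le C$, no word of $\mathcal B$ starts with $a$, so before this rescaling $f=\phi$ on $a$. In case (E1) we have $\phi=1$, which proves the last assertion.

**Unboundedness.** Let $p$ be any word, and choose $\omega\in\Omega$ such that $p\omega\pi$ is a word. Put $w^{(k)}=p\omega\pi^k$. At positions inside $\pi^k$ we have $\xi\le C$. At the fixed positions inside $p\omega$, $\xi$ tends to $0$ as $k\to\infty$. So $w^{(k)}\in\mathcal G_C$ for all $k\ge k_0$, for some $k_0$.

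On the positive-measure set $[w^{(N)}]\subset[p]$, we have $\phi_{w^{(k)}}\ge\delta$ for $k_0\le k<N$. Hence, before rescaling, $u\ge(N-k_0)\delta$ on this set. Since $N$ is arbitrary, $u$ is essentially unbounded on $[p]$. ∎

## 6. The integral test

### 6.1 Avoiding a sequence of small sets

**Lemma 9.** *Let $T$ be mixing. There are $\varepsilon_0,A>0$ with the following property. If $H_1,\dots,H_n$ are unions of elements of $\alpha$ with $p_k=m(H_k)\le\varepsilon_0$, then*
$$\Bigl|\log m\{x:T^{n-k}x\notin H_k\text{ for }1\le k\le n\}+\sum_{k=1}^np_k\Bigr|\le A\sum_{k=1}^np_k^2.$$

*Proof.* Choose $\varepsilon_0$ with $1-B\varepsilon_0\ge\max(\sqrt\theta,1/2)$. Define
$$Y_0=X,\qquad Y_k=T^{-1}Y_{k-1}\setminus H_k,\qquad V_k=H_k\cap T^{-1}Y_{k-1},\qquad e_k=m(Y_k).$$
The set in the statement is $Y_n$. By (3),
$$e_{k-1}-e_k=m(V_k)\le Bp_ke_{k-1}.$$
In particular $e_k\ge\sqrt\theta\,e_{k-1}>0$.

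By induction, $X\setminus Y_{k-1}$ is the disjoint union of the sets $T^{-(k-1-j)}V_j$ for $1\le j<k$. Applying (4) to each of them gives
$$|m(V_k)-p_ke_{k-1}|\le Bp_k\sum_{j<k}\theta^{k-j}m(V_j)\le B^2p_k\sum_{j<k}\theta^{k-j}p_je_{j-1}.$$
Since $e_{j-1}\le\theta^{-(k-j)/2}e_{k-1}$, the numbers $t_k=m(V_k)/e_{k-1}$ satisfy
$$t_k\le Bp_k\le\tfrac12,\qquad|t_k-p_k|\le B^2\sum_{j<k}\theta^{(k-j)/2}p_jp_k.$$
Finally, $\log e_n=\sum_k\log(1-t_k)$. The claim follows from $|\log(1-t_k)+t_k|\le t_k^2$ and $2p_jp_k\le p_j^2+p_k^2$. ∎

### 6.2 Proof of Theorem 2

The union of the cylinders of length $n$ from $\mathcal G_C$ is
$$E_n=\{x:\ \log\Phi(x_{n-k})\le\log C+L_k(T^{n-k}x)\text{ for }1\le k\le n\}.$$
Recurrence means that $\sum m(E_n)=\infty$ for all large $C$.

Suppose that $\log\Phi$ is integrable. Invariance of $m$ gives $m(X\setminus E_n)\le\sum_{k\ge1}m(\Phi>C\lambda^k)$, which is less than $1/2$ for large $C$. So $\Phi$ is recurrent.

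Now let $T$ be mixing, and put $Q(n)=\sum_{k=1}^nq(\chi k)$. Since $q$ is nonincreasing and bounded, $Q(n)=\chi^{-1}\int_0^{\chi n}q+O(1)$. Thus (2) is equivalent to $\sum e^{-Q(n)}=\infty$. It suffices to prove that, for each sufficiently large $C$,
$$m(E_n)\asymp e^{-Q(n)}\quad(n\to\infty).\tag{8}$$

**Case (A).** Apply Lemma 9 to $H_k=\{\log\Phi>\log C+\chi k\}$. For large $C$ we have $p_k\le\varepsilon_0$. Also $\sum p_k^2<\infty$, and by telescoping,
$$0\le\sum_k\bigl(q(\chi k)-p_k\bigr)\le\lceil\chi^{-1}\log C\rceil.$$
This proves (8).

**Case (B).** Put
$$H_k^\pm=\{\log\Phi>\chi k\pm2k^{3/4}\},\qquad N_k=\{|L_k-\chi k|>k^{3/4}\}.$$
For $t\ge0$, the number of $k\geq1$ with $|t-\chi k|\le2k^{3/4}$ is $O(1+t^{3/4})$. Since $q(t)=O(1/t)$, the function $(\log\Phi)^{3/4}$ is integrable. Hence $\sum_km(H_k^-\setminus H_k^+)<\infty$, and so
$$\sum_k|m(H_k^\pm)-q(\chi k)|<\infty,\qquad\sum_km(H_k^\pm)^2<\infty.$$

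For $j\le n$, define
$$Y_{j,n}^\pm=\{x:T^{n-k}x\notin H_k^\pm\text{ for }j<k\le n\}.$$
This is a union of cylinders of length $n-j$. By Lemma 9, there are $j_0$ and $c_1,c_2>0$ such that
$$c_1e^{Q(j)-Q(n)}\le m(Y_{j,n}^\pm)\le c_2e^{Q(j)-Q(n)}\qquad(j_0\le j\le n).\tag{9}$$
Combining this with (3), for $j_0\le k\le n$,
$$m\bigl(Y_{k,n}^\pm\cap T^{-(n-k)}N_k\bigr)\le\epsilon_ke^{-Q(n)},\qquad\epsilon_k:=Bc_2e^{Q(k)}m(N_k).\tag{10}$$
The factor $e^{Q(k)}$ grows at most polynomially. By Markov's inequality, $m(N_k)=O(k^{-p/4})$ for every $p$. Therefore $\sum\epsilon_k<\infty$.

*Upper bound.* Fix $j\ge j_0$ with $j^{3/4}\ge\log C$, and let $n\ge j$ and $x\in E_n$. If $T^{n-k}x\notin N_k$ for all $k\in(j,n]$, then $x\in Y_{j,n}^+$. Otherwise, the largest $k\in(j,n]$ with $T^{n-k}x\in N_k$ satisfies $x\in Y_{k,n}^+$. By (9) and (10),
$$m(E_n)\le\Bigl(c_2e^{Q(j)}+\sum_k\epsilon_k\Bigr)e^{-Q(n)}.$$

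*Lower bound.* Fix $j\ge j_0$ with $\sum_{k>j}\epsilon_k\le c_1/4$. Let $C\ge1$ satisfy $Bj\,q(\log C)\le1/4$, and let $n\ge j$. Remove two sets from $Y_{j,n}^-$.

- Remove the points with $T^{n-k}x\in N_k$ for some $k\in(j,n]$. Since $Y_{j,n}^-\subset Y_{k,n}^-$, (9) and (10) show that they have measure at most $\frac14m(Y_{j,n}^-)$.
- Remove the points with $\Phi(x_{n-k})>C$ for some $1\le k\le j$. By (3), they also have measure at most $\frac14m(Y_{j,n}^-)$.

All remaining points lie in $E_n$. Hence $m(E_n)\ge\frac12c_1e^{-Q(n)}$, which completes the proof of (8). ∎

### 6.3 Proof of Corollary 3

In the coordinate $\log_2(1+x)$, the Gauss map has derivative at least $2$ in modulus, and it is a mixing Gibbs–Markov map of type (E2). The coordinate change alters Hölder constants only by bounded factors. The partition $\alpha_*$ is trivial.

In the original coordinate put $\psi=\log|T'|=-2\log x$. Then $\psi$ lies in every $L^p$ with $p<\infty$, and $\int\psi\,dm=\pi^2/(6\log2)$. By bounded distortion,
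$$L_n=\gamma\sum_{k<n}\psi\circ T^k+O(1).$$
The function
$$P\psi(y)=\sum_{n\ge1}\frac{2(1+y)\log(n+y)}{(n+y)(n+1+y)}$$
is Lipschitz. Put $\bar\psi=\psi-\int\psi\,dm$. By the spectral gap, $h=\sum_{j\ge1}P^j\bar\psi$ is bounded.

The function $\psi_0=\bar\psi+h-h\circ T$ satisfies $P\psi_0=0$ (Gordin's decomposition). So the $\psi_0\circ T^k$ are reverse martingale differences, and they lie in every $L^p$ with $p<\infty$. Burkholder's inequality gives
$$\|L_n-n\chi\|_{L^p}=O(\sqrt n),\qquad\chi=\frac{\gamma\pi^2}{6\log2}.$$

Let $\Phi=e^{\tau n}$ on the $n$-th branch. Then
$$q(t)=\log_2\Bigl(1+\frac1{\lfloor t/\tau\rfloor+1}\Bigr)=\frac\tau{t\log2}+O(t^{-2}).$$
So (B) holds, and the integrand in (2) is comparable to $t^{-6\tau/(\gamma\pi^2)}$ for large $t$. Thus $\Phi$ is recurrent exactly when $\tau\le\gamma\pi^2/6$. Both assertions now follow from Theorem 1. ∎

## 7. Lie groups: proof of Theorem 4

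In case (i), take $\Phi=\max(1,Df)$, which is recurrent by Theorem 2. By Proposition 8, it suffices in both cases to show that $\kappa(u)$ is essentially bounded. Note that $\kappa$ is continuous and submultiplicative, that $\kappa(h^{-1})=\kappa(h)$, and that bounded subsets of $G$ are relatively compact.

**(i)** Put $W=\log\kappa(u)$. By (1), $|W-W\circ T|\le\log\kappa(f)\in L^1$. Extend the stationary process $(W\circ T^i,\Phi\circ T^i)_{i\ge0}$ to a two-sided stationary process $(W_i,\Phi_i)_{i\in\mathbb Z}$.

By the ergodic theorem applied to the increments, $W_{-k}/k$ converges almost surely. The limit is $0$, because $W_{-k}/k\to0$ in probability. By the Borel–Cantelli lemma, $k^{-1}\log\Phi_{-k}\to0$ almost surely as well. Hence
$$\sum_{k\ge1}e^{W_{1-k}}\Phi_{-k}\lambda^{-k}<\infty\quad\text{almost surely.}$$
The $n$-th partial sum of this series has the same law as
$$Z_n(x)=\sum_{i=0}^{n-1}\kappa(u(T^{i+1}x))\,\Phi(x_i)\,\lambda^{i-n}.$$
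So there is $R$ such that each set $\{Z_n\le R,\ |u\circ T^n|\le R\}$ has measure at least $1/2$. The points lying in infinitely many of these sets form a set of measure at least $1/2$.

Choose such a point $x$ satisfying Lemma 7(i), and apply that lemma to the corresponding set of times. For $w=x_0\dots x_{n_k-1}$ and $y\in b$, iterating (7) gives
$$\rho(u(T^{n_k}x),u(y))\le\rho(u(x),u(v_wy))+Z_{n_k}(x)\operatorname{diam}X.$$
Letting $k\to\infty$, we get $|u(y)|\le R+R\operatorname{diam}X$ for a.e. $y\in b$. By Lemma 7(ii), $u$ is essentially bounded, and so is $\kappa(u)$.

**(ii)** We use induction on $\dim G$. If $G$ is abelian, then $\kappa\equiv1$.

Otherwise, the centre $Z(G)$ has positive dimension, and $G/Z(G)$ is a connected nilpotent Lie group of smaller dimension. The projection onto it is Lipschitz for left-invariant Riemannian metrics. By the induction hypothesis, applied with a constant multiple of $\Phi$, the projection of $u$ is essentially bounded. Since $\mathrm{Ad}$ factors continuously through $G/Z(G)$, $\kappa(u)$ is essentially bounded. ∎

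## References

[A] J. Aaronson, *An Introduction to Infinite Ergodic Theory*, American Mathematical Society, 1997.

[AD] J. Aaronson and M. Denker, Local limit theorems for partial sums of stationary sequences generated by Gibbs–Markov maps, *Stoch. Dyn.* 1 (2001), 193–237.

[BHN] H. Bruin, M. Holland and M. Nicol, Livšic regularity for Markov systems, *Ergodic Theory Dynam. Systems* 25 (2005); arXiv:math/0503690.

[Bu] C. Butler, Measurable rigidity of the cohomological equation for linear cocycles over hyperbolic systems, arXiv:1510.07719.

[G1] S. Gouëzel, Regularity of coboundaries for non uniformly expanding Markov maps, *Proc. Amer. Math. Soc.* 134 (2006), 391–401; arXiv:math/0502458.

[G2] S. Gouëzel, Characterization of weak convergence of Birkhoff sums for Gibbs–Markov maps, *Israel J. Math.* 180 (2010); arXiv:0809.0656.

[JZ] O. Jenkinson and H. Zhao, Sharpness of the Dini condition in Livšic's theorem and the Mañé lemma, arXiv:2611.38520.

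[KS] S. Kochen and C. Stone, A note on the Borel–Cantelli lemma, *Illinois J. Math.* 8 (1964), 248–251.

[M] I. D. Morris, General real measurable Livšic regularity via transfer operators, arXiv:2503.16088.

[S] L. A. Shepp, Covering the line with random intervals, *Z. Wahrsch. Verw. Gebiete* 23 (1972), 163–170.

[Z] M. P. W. Zerner, Recurrence and transience of contractive autoregressive processes and related Markov chains, *Electron. J. Probab.* 23 (2018); arXiv:1608.01394.

[ZC] R. Zou and Y. Cao, Livšic theorems for Banach cocycles: existence and regularity, arXiv:2004.00928.
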